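\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:local}}
\newtheorem*{introC}{Theorem \ref{thm:criterion}}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\newtheorem{eg}[subsubsection]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
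\newcommand{\Ic}{\mathcal I}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Gb}{\mathbf G}
\newcommand{\Tb}{\mathbf T}
\newcommand{\Sb}{\mathbf S}
\newcommand{\Ct}{\widetilde C}
\newcommand{\Ph}{\widehat\Phi}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\tf}{\mathfrak t}
\newcommand{\lf}{\mathfrak l}
\newcommand{\Lf}{\mathfrak L}
\newcommand{\Ho}{\mathrm H}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Spec}{Spec}

\title[Bruhat--Tits group schemes and singular coverings]{Bruhat--Tits group schemes of arbitrary depth\\ and singular coverings}
\author{Claude}
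\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth projective curve over an algebraically closed field $k$. When $\mathrm{char}(k)\neq2$, we show that every generically simple Bruhat--Tits group scheme over $C$, attached to arbitrary concave functions, arises from a $(\Gamma,G_\ad)$-bundle on a reduced, possibly singular, Galois covering of $C$. No tameness is assumed. This extends theorems of Damiolini--Hong and Pappas--Rapoport on parahoric group schemes. The statement is false in characteristic two. In characteristic zero we also characterize all the smooth, generically semisimple group schemes which arise in this way.
\end{abstract}
\maketitle

\section{Introduction}

Principal bundles with level structure on a smooth projective curve $C$ can be viewed as torsors under a smooth affine group scheme $\Gc$ which is reductive away from finitely many points. Bruhat--Tits theory supplies the local models at these points, one model $\Gc_f$ for each concave function $f$ on the roots. Linear functions give the parahoric group schemes. Other functions give, for instance, the groups $\Gamma_0(z^n)$, the principal congruence subgroups and the Moy--Prasad groups. The number $f(0)$ is the \emph{depth} of the model. We call $\Gc$ a \emph{Bruhat--Tits group scheme} if all its local models are of the form $\Gc_f$, see Definition \ref{def:BT}.

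Galois coverings are a second source of group schemes over $C$. If $\pi\colon\Ct\to C$ is a covering with group $\Gamma$ and $\Ec$ is a $(\Gamma,G_\ad)$-bundle on $\Ct$, then $G_\Ec=\Ec\times^{G_\ad}G$ is reductive, and we can form its invariant direct image $\pi_*(G_\Ec)^\Gamma$. Extending work of Balaji and Seshadri \cite{BS}, Damiolini and Hong proved that in characteristic zero every \emph{parahoric} group scheme with simple, simply connected generic fiber has this form, except possibly when $C=\mathbb P^1$ and there is exactly one non-reductive fiber \cite[Theorem 6.2.2]{DH}. In their setting a smooth curve $\Ct$ only produces parahoric group schemes. The aim of this paper is to show that, once $\Ct$ is allowed to be singular, the same construction reaches all concave functions.

\begin{introA}
Let $C$ be a smooth projective connected curve over an algebraically closed field $k$ of characteristic different from $2$. Let $\Gc$ be any Bruhat--Tits group scheme over $C$ whose generic fiber is a form of a simple group $G$. Then there are a finite group $\Gamma$, a $\Gamma$-covering $\pi\colon\Ct\to C$ by a connected reduced curve, and a $(\Gamma,G_\ad)$-bundle $\Ec$ on $\Ct$ such that
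\[\Gc\cong\big(\pi_*(G_\Ec)^\Gamma\big)^\circ.\]
\end{introA}

The invariants are scheme-theoretic, and $\circ$ denotes the open subgroup scheme formed by the identity components of the fibers. In particular, no flat closure or smoothening is taken, although the characteristic may divide the orders of the stabilizers. The version proved in Section \ref{sec:global} is more general. It covers all simply connected or adjoint semisimple generic fibers and all tamely ramified reductive ones. It also covers tamely ramified groups in characteristic two, provided that the depth is zero or the center is \'etale.

The theorem is deduced from the following statement over $\Oc=k[\![z]\!]$.

\begin{introB}
Under the same assumptions on $k$ and $G$, every group scheme $\Gc_f$ is isomorphic to $(\Res_{A/\Oc}(G_A)^\Gamma)^\circ$, where $A$ is a $\Gamma$-stable order in a $\Gamma$-Galois algebra over $k(\!(z)\!)$ and $\Gamma$ acts semilinearly on $G_A$.
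\end{introB}

The key point is that concavity of $f$ says that certain monomials span a ring graded by the root lattice. We make this grading periodic in Lemma \ref{lem:periodic}, which handles depth zero. Positive depth is obtained by gluing two copies of the resulting covering, exchanged by the Chevalley involution, along a thick point. In small characteristic we need, in addition, orders with vanishing first cohomology.

It is natural to ask whether \emph{every} smooth affine group scheme with connected fibers and semisimple generic fiber arises from a covering. In characteristic zero we give a complete answer. It is yes in rank one (Corollary \ref{cor:rankone}) and no for every semisimple group of higher rank (Example \ref{eg:rank}). The exact condition is the following.

\begin{introC}
Let $\mathrm{char}(k)=0$ and let $G$ be semisimple. A smooth affine group scheme $\Gc$ over $C$ with connected fibers, which is generically a form of $G$, arises from a covering if and only if the following holds at every $x\in C$. Over the punctured disk at $x$, the group $\Gc$ is the twist of $G$ by a torsor under a finite group $\Delta\subset\Aut(G)$, in such a way that the lattice $\Lie\Gc$ is stable under all $\Delta$-equivariant multilinear operations on $\Lie G$.
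\end{introC}

Appendix \ref{appendix} shows that Theorem \ref{thm:main} fails in characteristic two, even for parahoric models of $\mathrm{SU}_4$, and that the symbol $\circ$ cannot be omitted, even for $\mathrm{SL}_2$. We do not classify the group schemes which arise in characteristic two.

\medskip
Independently of \cite{DH}, Pappas and Rapoport \cite[Theorem 1.1]{PR} realized generically simple, simply connected parahoric group schemes on smooth tame coverings. They exclude characteristic $2$ for classical groups, characteristics $2,3$ for exceptional and trialitarian groups, and also $5$ for $E_8$. In the excluded characteristics they obtain a local statement about integral points \cite[\S2.2]{PR}. Beyond the parahoric case, the closest work known to us is that of Balaji and Pandey \cite{BP,BP2} on generically split groups. They obtain sums of parahoric concave functions by restricting group schemes on higher dimensional bases to a diagonal. They also write Moy--Prasad group schemes as invariant direct images of dilatations, which are not reductive. Here the group scheme on the covering is always reductive and $f$ is arbitrary. The passage from an equivariant reductive group scheme to a $(\Gamma,G_\ad)$-bundle is taken from \cite[\S6]{DH}. The proof of Theorem \ref{thm:criterion} is in the spirit of Procesi's description of Cayley--Hamilton algebras as rings of invariants \cite{Pr}.

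\subsection*{Structure of the paper}
Section \ref{sec:BT} fixes the definitions. Section \ref{sec:orders} gives a cohomological test for recognizing invariants and constructs the orders that we need. The local theorem is proved in Section \ref{sec:local} and the global results in Section \ref{sec:global}. Appendix \ref{appendix} contains the counterexamples.

\subsection*{Notation}
The field $k$ is algebraically closed of characteristic $p\ge0$, and $C$ is a smooth projective connected curve over $k$. We write $\Oc=k[\![z]\!]$ and $\Kc=k(\!(z)\!)$, and $v$ is the valuation on algebraic extensions of $\Kc$ with $v(z)=1$. The completions at $x\in C$ are $\Oc_x$ and $\Kc_x$. For an $\Oc$-module $N$ we set $N_\Kc=N\otimes_\Oc\Kc$.

Reductive groups are connected, and simple means absolutely almost simple. We fix a pinned reductive group $G$ over $k$, with maximal torus $T$, roots $\Phi$, root lattice $Q=X^*(T_\ad)$ and root homomorphisms $x_\alpha$. We put $\Ph=\Phi\cup\{0\}$, so that $\g=\Lie G=\bigoplus_{\alpha\in\Ph}\g_\alpha$ with $\g_0=\tf=\Lie T$. We identify $\Out(G)$ with the group of automorphisms preserving the pinning, called diagram automorphisms. The Chevalley involution $\omega$ acts on $T$ by inversion and commutes with the diagram automorphisms.

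\section{Bruhat--Tits group schemes}\label{sec:BT}

We first recall the models attached to concave functions. We then define their global versions and the coverings that we allow.

\subsection{Concave functions}
Let $\Gb$ be a $\Kc$-form of $G$. It is quasi-split by Steinberg's theorem, and we call it \emph{tame} if it splits over a tamely ramified extension. Let $\Sb$ be a maximal split torus, $\Tb$ its centralizer and $\Rc$ the relative root system. A Chevalley--Steinberg system defines filtrations $\Uc_{a,r}$ of the root groups \cite[4.1, 4.2]{BT}. Let $\Tb(\Kc)_0$ be the group of $\Oc$-points of the connected N\'eron model of $\Tb$. For $r>0$, let $\Tb(\Kc)_r$ be its subgroup defined by $v(\chi(t)-1)\ge r$ for all geometric characters $\chi$. In this paper $\Tb$ is always tame or induced, so this filtration agrees with the minimal congruent filtration of \cite{Yu}.

A function $f\colon\Rc\cup\{0\}\to\RR$ is \emph{concave} if $f(\sum a_i)\le\sum f(a_i)$ for every nonempty finite family in $\Rc\cup\{0\}$ whose sum lies in $\Rc\cup\{0\}$. This forces $f(0)\ge0$. For such an $f$ there is a unique smooth affine $\Oc$-model $\Gc_f$ of $\Gb$ such that
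\[\Gc_f(\Oc)=\big\langle\,\Tb(\Kc)_{f(0)},\ \Uc_{a,f(a)}\ (a\in\Rc)\,\big\rangle .\]
Its fibers are connected. The closures of $\Tb$ and of the root groups of the non-divisible roots are smooth, with $\Oc$-points $\Tb(\Kc)_{f(0)}$ and $\Uc_{a,f(a)}\Uc_{2a,f(2a)}$, and their product is an open big cell. For these facts see \cite[4.6]{BT}, \cite[Theorem 8.3]{Yu} and \cite[\S8.5]{KP}. Changing the base point of the apartment amounts to adding a linear function to $f$.

\begin{defi}\label{def:adm}
The model $\Gc_f$ is \emph{admissible} in each of the following cases:
\begin{enumerate}
\item $p\ne2$ and $G$ is simple, or semisimple simply connected, or adjoint;
\item $p\ne2$ and $\Gb$ is tame;
\item $p=2$, the group $\Gb$ is tame, and either $f(0)=0$ or the center of $G$ is \'etale.
\end{enumerate}
\end{defi}

\subsection{Group schemes over curves}

\begin{defi}\label{def:BT}
A \emph{Bruhat--Tits group scheme} over $C$ is a smooth affine group scheme $\Gc$ with reductive generic fiber such that, for every $x\in C$, the group $\Gc_{\Oc_x}$ is of the form $\Gc_f$ for some concave function $f$.
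\end{defi}

For a finite group $\Gamma$, a \emph{$\Gamma$-covering} is a finite flat morphism $\pi\colon\Ct\to C$, with an action of $\Gamma$ on $\Ct$ over $C$, which is a $\Gamma$-torsor over a dense open subset of $C$. Thus $\Ct$ is a reduced projective curve and $\Ct/\Gamma=C$. If $\Gamma$ acts on $G$, a $(\Gamma,G_\ad)$-bundle is a $G_\ad$-bundle on $\Ct$ with a lift of the action of $\Gamma$, compatible with the action on $G_\ad$.

For an equivariant reductive group scheme $\Hc$ on $\Ct$, the functor $S\mapsto\Hc(\Ct\times_CS)^\Gamma$ is represented by an affine group scheme $\pi_*(\Hc)^\Gamma$ of finite type over $C$. It need not be flat. Only finitely many of its fibers are disconnected, and removing their non-identity components leaves an open subgroup scheme $(\pi_*(\Hc)^\Gamma)^\circ$.

\begin{defi}
We say that $\Gc$ \emph{arises from a covering} if $\Gc\cong(\pi_*(G_\Ec)^\Gamma)^\circ$ for a connected $\Gamma$-covering $\pi$ and a $(\Gamma,G_\ad)$-bundle $\Ec$, where $\Gamma$ acts on $G$ by diagram automorphisms.
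\end{defi}

\section{Galois orders and their cohomology}\label{sec:orders}

In this section we reduce the computation of invariants to a statement about lattices. We then construct three kinds of orders with vanishing first cohomology.

\subsection{Frames}

\begin{defi}
A \emph{$\Gamma$-order} is a finite flat commutative $\Oc$-algebra $A$ with an action of $\Gamma$ such that $A_\Kc$ is a $\Gamma$-Galois algebra over $\Kc$. A \emph{frame} of $\Gb$ over $A$ is an isomorphism $\varphi\colon\Gb_{A_\Kc}\to G_{A_\Kc}$ such that the semilinear action of $\Gamma$ on $\Gb_{A_\Kc}$, transported by $\varphi$, extends to $G_A$. We then set
\[\Ic_\varphi=\Res_{A/\Oc}(G_A)^\Gamma,\qquad \h_\varphi=\varphi^{-1}(\g\otimes_kA)\subset\Lie(\Gb)\otimes_\Kc A_\Kc .\]
The generic fiber of $\Ic_\varphi$ is $\Gb$. We say that $\varphi$ \emph{realizes} a model $\Gc$ of $\Gb$ if the identity of $\Gb$ extends to an isomorphism $\Gc\cong\Ic_\varphi^\circ$.
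\end{defi}

If $\Gamma\subset\Gamma'$, a frame over $A$ induces a frame over the $\Gamma'$-order $\Ind_\Gamma^{\Gamma'}A$ with the same $\Ic_\varphi$. Conversely, $\Ic_\varphi$ does not change if we replace $A$ by one of its local factors and $\Gamma$ by the stabilizer of that factor.

Let $N$ be a finite, $\Oc$-flat $A$-module with a semilinear action of $\Gamma$. By Galois descent, $\Ho^1(\Gamma,N)$ is killed by a power of $z$. Multiplication by $z$ gives the exact sequence
\begin{equation}\label{eq:bock}
0\to N^\Gamma/zN^\Gamma\to(N/zN)^\Gamma\to\Ho^1(\Gamma,N)[z]\to0 .
\end{equation}

\begin{lemma}\label{lem:test}
Let $\Gc$ be a smooth affine model of $\Gb$ with connected fibers. A frame $\varphi$ realizes $\Gc$ provided that
\[\varphi(\Gc(\Oc))\subset G(A),\qquad \h_\varphi^\Gamma=\Lie\Gc,\qquad \Ho^1(\Gamma,\h_\varphi)=0 .\]
\end{lemma}

\begin{proof}
A regular function on $\Gb$ which is integral on $\Gc(\Oc)$ extends to $\Gc$ \cite[1.7]{BT}. So the first condition yields a homomorphism $\Gc\to\Res_{A/\Oc}G_A$. Since $\Gc$ is flat, it factors through a homomorphism $j\colon\Gc\to\Ic=\Ic_\varphi$.

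We have $\Lie(\Ic_k)=(\h_\varphi/z\h_\varphi)^\Gamma$, so the other two conditions and \eqref{eq:bock} show that $\Lie(j_k)$ is bijective. Hence $j_k$ has finite kernel and $\dim\Ic_k\ge\dim\Gc_k=\dim\Lie(\Ic_k)$. Therefore $\Ic_k$ is smooth and $j_k$ is \'etale. As $\Gc$ is flat over $\Oc$, the fiberwise flatness criterion shows that $j$ is \'etale. Its kernel is \'etale and separated over $\Oc$ with trivial generic fiber, hence trivial. Thus $j$ is an open immersion, and its image is $\Ic^\circ$.
\end{proof}

\subsection{Three constructions}
If $\Ho^1(\Gamma,A)=0$, then the map $A\to\prod_\Gamma A$, $a\mapsto(\gamma a-a)_\gamma$, has kernel $\Oc$ and torsion-free cokernel. In that case
\begin{equation}\label{eq:univ}
(A\otimes_\Oc S)^\Gamma=S\quad\text{for every $\Oc$-algebra $S$.}
\end{equation}

\begin{lemma}\label{lem:normal}
If $\Hom(\Gamma,k)=0$, every $\Gamma$-Galois algebra $E$ over $\Kc$ is of the form $A_\Kc$ for a $\Gamma$-order $A$ with $\Ho^1(\Gamma,A)=0$. If $p=0$, one can take the maximal order.
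\end{lemma}

\begin{proof}
The last claim is clear. In general, the normal basis theorem gives a lattice $J\subset E$ which is free over $\Oc[\Gamma]$. After multiplying it by a power of $z$, we have $JJ\subset J$. Put $A=\Oc+J$. Then $A/J$ is a $k$-vector space with trivial action, and $\Ho^1(\Gamma,A)$ injects into $\Hom(\Gamma,A/J)=0$.
\end{proof}

The next order is used for wildly ramified triality groups. Let $p=3$, and let $\Kc'/\Kc$ be a separable cubic extension with ring of integers $\Oc'$ and uniformizer $\varpi$. Let $E$ be the associated $S_3$-Galois algebra, with its three embeddings $\iota_i\colon\Kc'\to E$. We identify $\Kc'$ with the invariants of $s=(23)$ by means of $\iota_1$. Put
\[u_i=\iota_i(\varpi),\qquad u=u_1,\qquad B=\Oc[u,\ u_i/u_j\ (1\le i,j\le3)].\]
The ratios $u_i/u_j$ are units of the maximal order. So $B$ is an $S_3$-order containing each $\iota_i(\Oc')$, the ideal $uB$ is $S_3$-stable, and $u^3B=zB$.

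\begin{lemma}\label{lem:cubic}
For every $j\in\ZZ$ we have $(u^jB)^s=\varpi^j\Oc'$, $(u^jB)^{S_3}=z^{\lceil j/3\rceil}\Oc$ and $\Ho^1(S_3,u^jB)=0$.
\end{lemma}

\begin{proof}
The first two claims follow from $B\cap\Kc'=\Oc'$. Let $\epsilon=(u_2-u_3)/u$. Then $s\epsilon=-\epsilon$ and $\epsilon^2\in\Oc'$. The element $t=(u_2+u_3)/u=\operatorname{tr}(\varpi)/\varpi-1$ lies in $\Oc'$, and $u_2/u$, $u_3/u$ are equal to $(t\pm\epsilon)/2$. Hence $B=\Oc'\oplus\Oc'\epsilon$, and $\eta=u_2/u$ satisfies $\eta-1\notin uB$. On the other hand, the three images of the unit $\varpi^3/z$ are congruent modulo $uB$. Thus $(\eta-1)^3=\eta^3-1\in uB$, and so $1+\eta$ is a unit of $B$.

A class in $\Ho^1(S_3,u^jB)$ is represented by a cocycle vanishing on $s$. As $\Ho^1(S_3,E)=0$, this cocycle is $\vartheta\mapsto\vartheta y-y$ for some $y\in\Kc'$. Subtracting an element of $\Kc$, we may assume $y=a\varpi+b\varpi^2$ with $a,b\in\Kc$, and $y\neq0$. Let $\nu=\min(3v(a)+1,3v(b)+2)$. Then
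\[\iota_2(y)-\iota_1(y)=(\eta-1)\big(au+bu^2(1+\eta)\big),\]
and the second factor is $u^\nu$ times a unit. The left side lies in $u^jB$ and $\eta-1\notin uB$, so $\nu\ge j$. Therefore $y\in u^jB$ and the class is trivial.
\end{proof}

The last construction replaces a grading, whose order may be divisible by $p$, with the action of an ordinary finite group.

\begin{lemma}\label{lem:units}
Let a finite group $\Theta$ act on a finite abelian group $M$, and compatibly on an $M$-graded finite flat $\Oc$-algebra $R$. Assume that $R_0$ is a $\Theta$-order and that each $R_\chi$ contains a unit of $R_\Kc$. Then there are a finite group $\Gamma=\Delta\rtimes\Theta$ and an $M$-graded finite free $R$-algebra $R'$ with a compatible action of $\Gamma$, where $\Delta$ acts trivially on $M$ and $R$, such that:
\begin{enumerate}
\item each $R'_\chi$ contains a unit of $R'$;
\item $R'_0$ is a $\Gamma$-order;
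\item $(R'_\chi)^\Delta=R_\chi$ and $\Ho^1(\Delta,R'_\chi)=0$ for all $\chi\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi\in M$ have prime power order $N>1$, and let $b\in R_{-\chi}$ be a unit of $R_\Kc$. We define a graded $R$-algebra $R^{(b)}$ with an action of a group $\Delta_b$. If $N$ is invertible in $k$, take $R^{(b)}=R[y]/(y^N-1)$ with $\deg y=\chi$, and let $\Delta_b=\mu_N(k)$ scale $y$. Otherwise let $q>2$ be a power of $p$, independent of $b$, which kills the $p$-part of $M$. Take
\[R^{(b)}=R[y,d]/(y^q-by-1,\ d^{q-1}-b),\qquad\deg y=\deg d=\chi,\]
and let $\Delta_b$ be the group of substitutions $y\mapsto y+\beta d$, $d\mapsto\lambda d$ with $\beta\in\FF_q$ and $\lambda\in\FF_q^\times$. In both cases $y$ is a unit. Moreover $R^{(b)}_\Kc$ is $\Delta_b$-Galois over $R_\Kc$, because the equations are separable there and $\Delta_b$ permutes their solutions simply transitively.

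We claim that $(R^{(b)}\otimes_RV)^{\Delta_b}=V$ for every $R$-module $V$. This is clear in the first case. In the second case we use the basis $y^id^j$, with $0\le i<q$ and $0\le j<q-1$. An element fixed by $\FF_q^\times$ has the form $\sum_{i<q}y^i\otimes v_i$. If it is fixed by $\Delta_b$, then
\[\textstyle\sum_{i<q}\big((y+d)^i-y^i\big)\otimes v_i=0 .\]
The coefficient of $yd^{q-2}$ is $-v_{q-1}$, and that of $d^j$ is $v_j$ for $1\le j\le q-2$. Hence $v_i=0$ for $i>0$, as claimed.

Now choose a finite $\Theta$-stable set of such elements $b$ whose degrees generate $M$. Let $R'$ be the tensor product of the $R^{(b)}$ over $R$, let $\Delta=\prod\Delta_b$, and let $\Theta$ act by permuting the factors. Then (1) holds. The ring $R_\Kc$ has homogeneous units of every degree, so it is free over $(R_0)_\Kc$ and $R'_\Kc=(R'_0)_\Kc\otimes_{(R_0)_\Kc}R_\Kc$. By descent $(R'_0)_\Kc$ is $\Delta$-Galois over $(R_0)_\Kc$, which gives (2). Applying the claim one factor at a time, we get $(R')^\Delta=R$ and $(R'/zR')^\Delta=R/zR$. As in \eqref{eq:bock}, the torsion module $\Ho^1(\Delta,R')$ has no $z$-torsion, so it vanishes. This gives (3).
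\end{proof}

\section{Bruhat--Tits group schemes from invariants}\label{sec:local}

This section is devoted to the local theorem. We first describe $\Gc_f$ in terms of absolute roots and attach a graded ring to it. We then treat depth zero and positive depth separately.

\subsection{Passing to absolute roots}

\begin{theorem}\label{thm:local}
Every admissible model $\Gc_f$ is realized by a frame over a $\Gamma$-order, for some finite group $\Gamma$.
\end{theorem}

Until \S\ref{ss:weil} we assume that $\Gb$ is tame or simple. We choose a $\Theta$-order $B$, an element $u\in B$ and an integer $m$ as follows.
\begin{itemize}
\item If $\Gb$ is tame, it splits over $k(\!(u)\!)$, where $u^m=z$ and $m$ is invertible in $k$. We take $B=k[\![u]\!]$ and $\Theta=\mu_m(k)$.
\item Otherwise $G$ is simple and $p\neq2$ divides the order of the group of symmetries of its Dynkin diagram. So $p=3$, and $\Gb$ is the simply connected or adjoint triality group of a separable cubic extension $\Kc'$. We take $\Theta=S_3$ and $m=3$, with $B$ and $u$ as in Lemma \ref{lem:cubic}.
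\end{itemize}
In both cases $uB$ is $\Theta$-stable and $u^mB=zB$. The Chevalley--Steinberg system gives an identification
\begin{equation}\label{eq:split}
\Gb_{B_\Kc}=G_{B_\Kc},
\end{equation}
taking $\Tb$ to $T$, under which $\vartheta\in\Theta$ acts by $\rho(\vartheta)\otimes\vartheta$ for a homomorphism $\rho\colon\Theta\to\Out(G)$. Define
\[F(\alpha)=\lceil m f(\alpha|_\Sb)\rceil\quad(\alpha\in\Ph),\qquad \lf=\bigoplus_{\alpha\in\Ph}\g_\alpha\otimes u^{F(\alpha)}B .\]
The function $F\colon\Ph\to\ZZ$ is $\Theta$-invariant. It is concave, since the ceiling function is monotone and subadditive.

\begin{lemma}\label{lem:present}
The group $\Gc_f(\Oc)$ lies in the subgroup of $G(B_\Kc)$ generated by the groups $x_\alpha(u^{F(\alpha)}B)$ and the kernel of $T(B)\to T(B/u^{F(0)}B)$. Moreover $\lf^\Theta=\Lie\Gc_f$ and $\Ho^1(\Theta,\lf)=0$.
\end{lemma}

\begin{proof}
By the description of the generators and of the big cell, we may treat $\Tb$ and each root group separately.

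Suppose that $\Gb$ is tame. Then $\Ho^1(\Theta,\lf)=0$ because $|\Theta|$ is invertible. For a non-divisible root $a$, the group $\Uc_{a,f(a)}\Uc_{2a,f(2a)}$ consists of the $\Theta$-invariants of $\prod x_\alpha(u^{F(\alpha)}B)$, where $\alpha$ runs over the roots restricting to $a$ or $2a$. If $2a\notin\Rc$, this is the definition. If $2a\in\Rc$, then $p\neq2$ by tameness. In the usual coordinates $(c,d)$ with $d+\bar d=c\bar c$ \cite[4.1.9]{BT}, both groups are then given by $v(c)\ge f(a)$ and $v(d-c\bar c/2)\ge f(2a)$. Fixed loci of $\Theta$ on smooth schemes are smooth \cite[Proposition 3.4]{Ed}. So the model of the root group is the fixed locus in the Weil restriction of the evident smooth $B$-group. Likewise, the model of $\Tb$ is the neutral component of the fixed locus in the Weil restriction of the congruence model of $T_B$ of level $u^{F(0)}$, see \cite[Theorem 4.2]{Ed} and \cite[\S4]{Yu}. Taking Lie algebras gives $\lf^\Theta=\Lie\Gc_f$.

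In the triality case, $S_3$ permutes a basis of $X_*(T)$ and a system of root vectors \cite[4.1.3]{BT}, with orbits of size one or three. Hence $\lf$ is a direct sum of modules $u^jB$ and $\Ind_{\langle s\rangle}^{S_3}u^jB$, where $j=\lceil3r\rceil$ and $r$ is the relevant value of $f$. By Lemma \ref{lem:cubic} and Shapiro's lemma, these modules have no $\Ho^1$. Their invariants are $z^{\lceil r\rceil}\Oc$ and $\varpi^{\lceil3r\rceil}\Oc'$. These are exactly the lattices which define level $r$ in the long and short root groups, and in the two factors of $\Tb=\Gm\times\Res_{\Kc'/\Kc}\Gm$. Since $\iota_i(\varpi^j\Oc')\subset u^jB$ for all $i$, the first assertion follows as well.
\end{proof}

\subsection{The graded ring of a concave function}
We begin by showing that, after adding a linear function, concavity holds modulo a sublattice of finite index.

\begin{lemma}\label{lem:periodic}
There are an integer $n\ge2$ and a $\Theta$-invariant homomorphism $\theta\colon Q\to\frac mn\ZZ$ such that $h=F+\theta$ is nonnegative on $\Ph$ and
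\[h(\alpha)\le h(\alpha_1)+\dots+h(\alpha_s)\]
whenever $s\geq1$, $\alpha,\alpha_i\in\Ph$ and $\alpha\equiv\sum\alpha_i\pmod{nQ}$. If $F(0)>0$, one can take $n$ invertible in $k$.
\end{lemma}

\begin{proof}
Consider the bounded rational polytope
\[\Pi=\{\theta\in\Hom(Q,\RR): F(\alpha)+\theta(\alpha)\ge0\text{ for all }\alpha\in\Phi\}.\]
If it were empty, Farkas' lemma would give integers $c_\alpha\ge0$ with $\sum c_\alpha\alpha=0$ and $\sum c_\alpha F(\alpha)<0$. This contradicts concavity. Let $\theta$ be the barycenter of the vertices of $\Pi$. It is a rational, $\Theta$-invariant point of the relative interior. Put $h=F+\theta$, which is concave, and $\Psi=\{\alpha\in\Phi:h(\alpha)=0\}$.

Let $\alpha\in\Psi$. We claim that $-\alpha$ lies in the cone spanned by $\Psi$. Otherwise there is a linear form $\xi$ which is nonnegative on $\Psi$ and has $\xi(\alpha)>0$. Then $\theta+\varepsilon\xi\in\Pi$ and $\theta-\varepsilon\xi\notin\Pi$ for all small $\varepsilon>0$, which is impossible at a point of the relative interior. Thus there is a relation $N\alpha+\sum_{\beta\in\Psi}c_\beta\beta=0$ with integers $N\geq1$ and $c_\beta\ge0$. It follows that every element of $\ZZ\Psi$ is a sum of elements of $\Psi$.

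Such a relation also gives $F(0)=h(0)\le0$. So if $F(0)>0$, then $\Psi$ is empty. In that case, if $p>0$, we perturb $\theta$ among invariant points so that $\theta(Q)\subset m\ZZ_{(p)}$ and $h$ remains positive.

Let $c$ be the maximum of $h$ on $\Ph$. The elements $\alpha-\sum\alpha_i$, with $\alpha,\alpha_i\in\Ph$ and $\sum h(\alpha_i)\le c$, have finite image in $Q/\ZZ\Psi$. Choose $n\ge2$ such that $n\theta(Q)\subset m\ZZ$ and no nonzero element of this image is divisible by $n$ in $Q/\ZZ\Psi$. Every sufficiently divisible $n$ works. If $\Psi$ is empty, the second condition holds for all large $n$, so we can take $n$ invertible in $k$ when $F(0)>0$.

Suppose now that $\alpha\equiv\sum\alpha_i\pmod{nQ}$. We may assume that $\sum h(\alpha_i)\le c$. Then $\alpha-\sum\alpha_i$ lies in $\ZZ\Psi$, so it is a sum of roots on which $h$ vanishes. Concavity of $h$ gives the inequality.
\end{proof}

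Put $M=Q/nQ$, write $e^\chi$ for the basis of the group algebra $B_\Kc[Q]$, and define
\[L=B_\Kc[Q]\big/\big(e^{n\chi}-z^{n\theta(\chi)/m}:\chi\in Q\big).\]
This ring is graded by $M$, and $L_\chi=B_\Kc e^\chi$ is free of rank one over $B_\Kc$. The group $\Theta$ acts by $\vartheta(be^\chi)=\vartheta(b)e^{\vartheta\chi}$. The point
\[e\in T_\ad(L)=\Hom(Q,L^\times),\qquad\chi\mapsto e^\chi,\]
is fixed by every $\rho(\vartheta)\otimes\vartheta$. Let $I\subset L$ be the $B$-span of all nonempty products of the elements $b_\alpha=u^{F(\alpha)}e^\alpha$, for $\alpha\in\Ph$. Set $R=B+I$.

\begin{prop}\label{prop:ring}
The ring $R$ is a $\Theta$-stable graded subring of $L$, finite over $\Oc$, and $I$ is a $\Theta$-stable graded ideal. Each $I_\chi$ is generated over $B$ by a unit of $L$. Moreover $R_0=B$, and $I_\alpha=Bb_\alpha$ for all $\alpha\in\Ph$.
\end{prop}

\begin{proof}
Suppose that $\sum\alpha_i=\chi+n\psi$. Since $zB=u^mB$, the product $\prod b_{\alpha_i}$ is a unit of $B$ times $u^je^\chi$, where
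\[\textstyle j=\sum F(\alpha_i)+n\theta(\psi)=\sum h(\alpha_i)-\theta(\chi).\]
For fixed $\chi$ such products exist, and the integers $j$ are bounded below because $h\ge0$. For $\chi=\alpha\in\Ph$, their minimum is $F(\alpha)$ by Lemma \ref{lem:periodic}. Stability under $\Theta$ follows from the invariance of $F$ and of $uB$.
\end{proof}

\subsection{Depth zero}\label{ss:zero}
Assume that $f(0)=0$. Then $b_0=1$ and $R=I$. Apply Lemma \ref{lem:units} to $R$. We obtain $\Gamma=\Delta\rtimes\Theta$, a graded ring $R'$, and the $\Gamma$-order $A=R'_0$. As $Q$ is free, there is a point $w\in T_\ad(R')$ such that $\chi(w)$ is a homogeneous unit of degree $\chi$ for every $\chi\in Q$. Then $c=ew^{-1}$ belongs to $T_\ad(A_\Kc)$. Using \eqref{eq:split}, we set $\varphi=\Ad(c)$.

Let $\gamma\in\Gamma$ have image $\vartheta\in\Theta$, and write $\gamma_*=\rho(\vartheta)\otimes\gamma$. The transported action of $\gamma$ is $\Ad(c\,\gamma_*(c)^{-1})\circ\gamma_*$. Since $\gamma_*(e)=e$, we have
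\[c\,\gamma_*(c)^{-1}=w^{-1}\gamma_*(w)\in T_\ad(R')\cap T_\ad(A_\Kc)=T_\ad(A).\]
Thus $\varphi$ is a frame.

We check the conditions of Lemma \ref{lem:test}. The map $\varphi$ fixes $T(B)$. For $a\in B$ it sends $x_\alpha(au^{F(\alpha)})$ to $x_\alpha(ab_\alpha\,\alpha(w)^{-1})$, which lies in $G(A)$. So $\varphi(\Gc_f(\Oc))\subset G(A)$ by Lemma \ref{lem:present}. Next,
\[\h_\varphi=\bigoplus_{\alpha\in\Ph}\g_\alpha\otimes e^{-\alpha}R'_\alpha .\]
Lemma \ref{lem:units}(3) and Proposition \ref{prop:ring} give $\h_\varphi^\Delta=\lf$ and $\Ho^1(\Delta,\h_\varphi)=0$. By inflation--restriction and Lemma \ref{lem:present}, we get $\h_\varphi^\Gamma=\Lie\Gc_f$ and $\Ho^1(\Gamma,\h_\varphi)=0$. Hence $\varphi$ realizes $\Gc_f$.

\subsection{Positive depth}\label{ss:pos}
Assume that $f(0)>0$, and take $n$ invertible in $k$. Let $S=\Hom(M,k^\times)$ be the $n$-torsion subgroup of $T_\ad(k)$. Roots are primitive in $Q$ and $n\geq2$, so $\g^S=\tf$.

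\begin{lemma}\label{lem:rigid}
Assume that $p\ne2$ or that the center of $G$ is \'etale. Then there is a finite subgroup $\Delta\subset\Aut(G)$, containing $S$ and normalized by the diagram automorphisms, such that $\Ho^0(\Delta,\g)=\Ho^1(\Delta,\g)=0$.
\end{lemma}

\begin{proof}
If $p\ne2$, take $\Delta=\langle S,\omega\rangle$. Its order is invertible in $k$, and $\omega$ acts on $\g^S=\tf$ by $-1$.

Let $p=2$, so that $\g=\Lie G_\ad$. Take $\Delta=G_\ad(\FF_q)$, where $q\ge8$ is a large power of $2$ with $n\mid q-1$. Put $T_q=T_\ad(\FF_q)$, so that $\g^{T_q}=\tf$. For $H\in\tf$ we have
\begin{equation}\label{eq:cobound}
\Ad(x_\alpha(a))H-H=-a\,d\alpha(H)\,dx_\alpha(1).
\end{equation}
The forms $d\alpha$, for $\alpha$ simple, are a basis of $\tf^*$. Hence $\g^\Delta=0$.

Let $\xi\colon\Delta\to\g$ be a cocycle. As $|T_q|$ is odd, we may assume that $\xi$ vanishes on $T_q$. Then $\xi(tgt^{-1})=\Ad(t)\xi(g)$ for $t\in T_q$. For $q$ large, the kernel of the surjection $\alpha\colon T_q\to\FF_q^\times$ has fixed space $\g_\alpha\oplus\tf\oplus\g_{-\alpha}$. Therefore
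\[\xi(x_\alpha(a))=aX_\alpha+a^{q-1}H_\alpha+a^{q-2}Y_\alpha\qquad(a\in\FF_q),\]
with $X_\alpha\in\g_\alpha$, $H_\alpha\in\tf$ and $Y_\alpha\in\g_{-\alpha}$. Neither $a^{q-2}$ nor $a^{q-1}$ is an additive function on $\FF_q$. So the cocycle relation modulo $\g_\alpha\oplus\tf$ gives $Y_\alpha=0$, and then the relation modulo $\g_\alpha$ gives $H_\alpha=0$. By \eqref{eq:cobound}, we can subtract the coboundary of an element of $\tf$ to get $X_\alpha=0$ for all simple $\alpha$.

For $\alpha$ simple, the element $n_\alpha=x_\alpha(1)x_{-\alpha}(1)x_\alpha(1)$ normalizes $T_q$, so $\xi(n_\alpha)\in\g^{T_q}=\tf$. But $\xi(n_\alpha)=\Ad(x_\alpha(1))X_{-\alpha}$ has $\g_{-\alpha}$-component $X_{-\alpha}$. Hence $X_{-\alpha}=0$. Thus $\xi$ vanishes on $T_q$ and on $x_{\pm\alpha}(\FF_q)$ for all simple $\alpha$. These groups generate $\Delta$, so $\xi=0$.
\end{proof}

Put $\Gamma_0=S\rtimes\Theta$ and $\Gamma=\Delta\rtimes\Theta$. Extend $\rho$ to a homomorphism $\Gamma\to\Aut(G)$ by the inclusion of $\Delta$. Let $s\in S$ act on $L_\chi$ by $\chi(s)^{-1}$. Then $L$ is a $\Gamma_0$-Galois algebra over $\Kc$. The isomorphism $\Ad(e)\colon\Gb_L\to G_L$ is $\Gamma_0$-equivariant when $\gamma$ acts on the target by $\rho(\gamma)\otimes\gamma$. Indeed, $\Theta$ fixes $e$, and $s\in S$, acting on $L$, sends $e$ to $s^{-1}e$.

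Consider the $\Gamma$-Galois algebra
\[E=\Ind_{\Gamma_0}^\Gamma L=\{\phi\colon\Gamma\to L\ :\ \phi(\gamma_0\gamma)=\gamma_0\phi(\gamma)\text{ for }\gamma_0\in\Gamma_0\}\]
and the lattice $J=\Ind_{\Gamma_0}^\Gamma I$. Let $\Gamma$ act on $B$ through $\Theta$, and embed $B$ in $E$ equivariantly by $b\mapsto(\gamma\mapsto\gamma b)$. Since $BJ\subset J$ and $JJ\subset J$, the sum
\[A=B+J\]
is a $\Gamma$-order with $A_\Kc=E$. By induction, $\Ad(e)$ gives an isomorphism $\varphi\colon\Gb_E\to G_E$ which transports the action of $\gamma\in\Gamma$ to $\rho(\gamma)\otimes\gamma$. This action extends to $G_A$, so $\varphi$ is a frame.

We check again the conditions of Lemma \ref{lem:test}. Let $g\in\Gc_f(\Oc)$. By Lemma \ref{lem:present}, the element $\Ad(e)g$ lies in the kernel of $G(R)\to G(R/I)$. This kernel is stable under $\Aut(G)$, so it contains all the components $\rho(\gamma)^{-1}(\Ad(e)g)$ of $\varphi(g)$. Hence $\xi(\varphi(g))\in\xi(1)+J$ for every regular function $\xi$ on $G$. This shows that $\varphi(g)\in G(A)$.

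The group $\Delta$ acts trivially on the $k$-vector space $A/J$. By Lemma \ref{lem:rigid} and inflation--restriction, $\Ho^i(\Gamma,\g\otimes A/J)=0$ for $i=0,1$. For these $i$, the long exact sequence and Shapiro's lemma give
\[\Ho^i(\Gamma,\g\otimes A)=\Ho^i(\Gamma,\g\otimes J)=\Ho^i(\Gamma_0,\g\otimes I)=\Ho^i\big(\Theta,(\g\otimes I)^S\big).\]
By Proposition \ref{prop:ring}, we have $(\g\otimes I)^S=\bigoplus_\alpha\g_\alpha\otimes I_\alpha=\Ad(e)\lf$. Lemma \ref{lem:present} now gives $\h_\varphi^\Gamma=\Lie\Gc_f$ and $\Ho^1(\Gamma,\h_\varphi)=0$. Hence $\varphi$ realizes $\Gc_f$.

\subsection{Products and Weil restrictions}\label{ss:weil}

\begin{proof}[End of the proof of Theorem \ref{thm:local}]
It remains to treat simply connected or adjoint groups when $p\ne2$. Such a group is a product of Weil restrictions of simple groups along separable extensions. Correspondingly, $\Gc_f$ is a product of group schemes $\Res_{\Oc'/\Oc}\Gc'_{f'}$, since both are smooth affine models with the same $\Oc$-points.

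For $p\ne2$, the orders of \S\ref{ss:zero} and \S\ref{ss:pos} satisfy $\Ho^1(\Delta,A)=0$, $A^\Delta=B$ and $\Ho^1(\Theta,B)=0$. So they satisfy \eqref{eq:univ}. If two models are realized over orders $A_1,A_2$ satisfying \eqref{eq:univ}, then their product is realized over the $(\Gamma_1\times\Gamma_2)$-order $A_1\otimes_\Oc A_2$, which again satisfies \eqref{eq:univ}. It therefore suffices to prove the analogous statement for a Weil restriction.

Let $\Oc'=\Oc[\varpi]$ have degree $d$, and let $\varphi'$ realize $\Gc'$ over a $\Gamma'$-order $A'$ over $\Oc'$ satisfying \eqref{eq:univ}. Let $\Lambda$ be the splitting algebra of the minimal polynomial of $\varpi$. It is an $S_d$-order with $d$ maps $\iota_i\colon\Oc'\to\Lambda$. Through $\iota_1$, it is also the splitting algebra of a polynomial of degree $d-1$ over $\Oc'$. Over any ring in which $2$ is invertible, the invariants of the symmetric group on a splitting algebra are the base ring \cite{EL,Th}.

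Let $A$ be the tensor product over $\Lambda$ of the $d$ algebras $A'\otimes_{\Oc',\iota_i}\Lambda$. It is an order for the wreath product $\Gamma=\Gamma'\wr S_d$. The preceding facts give, for every $\Oc$-algebra $S$,
\[(A\otimes_\Oc S)^\Gamma=S,\qquad(A\otimes_\Oc S)^{\Gamma'\wr S_{d-1}}=A'\otimes_\Oc S .\]
The $d$ pullbacks of $\varphi'$ form a frame $\varphi$ of the Weil restriction, with values in $(G')^d$. The group $\Gamma$ permutes the $d$ factors transitively, and the stabilizer of the first is $\Gamma'\times(\Gamma'\wr S_{d-1})$. Hence $\Ic_\varphi(S)=G'(A'\otimes_\Oc S)^{\Gamma'}$, that is, $\Ic_\varphi=\Res_{\Oc'/\Oc}\Ic_{\varphi'}$. This contains $\Res_{\Oc'/\Oc}\Gc'$ as an open subgroup scheme with connected fibers, as required.
\end{proof}

\section{Group schemes arising from coverings}\label{sec:global}

We now glue the local realizations and prove the main theorem. We then determine, in characteristic zero, which other group schemes arise from coverings.

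\subsection{Gluing}

\begin{lemma}\label{lem:approx}
Let $Z\subset C$ be finite, and for $x\in Z$ let $E_x$ be a $\Gamma_x$-Galois algebra over $\Kc_x$. There are a finite group $\Gamma$ containing all the $\Gamma_x$, with $\Hom(\Gamma,k)=0$, and a $\Gamma$-Galois algebra $E$ over $k(C)$ such that $E\otimes\Kc_x\cong\Ind_{\Gamma_x}^\Gamma E_x$ for all $x\in Z$.
\end{lemma}

\begin{proof}
Embed all the $\Gamma_x$ in $S_d$ with $d\ge3$. Take $\Gamma=S_d$ if $p\ne2$, and $\Gamma=\mathrm{GL}_d(\FF_2)$ if $p=2$. Then $\Hom(\Gamma,k)=0$, and $\Gamma$ acts faithfully and linearly on $V=\mathbb A^d$ with $V/\Gamma\cong\mathbb A^d$. For $p=2$ the last fact is Dickson's theorem \cite{Di}. Let $Y\subset V/\Gamma$ be the open set over which $V$ is a torsor.

Twist $V\to V/\Gamma$ by the prescribed torsor over $\Kc_x$. The source is still an affine space, by Hilbert 90, and the map is \'etale over $Y$. Hence the points of $Y(\Kc_x)$ whose fiber in $V$ is the prescribed torsor form a nonempty open set. By weak approximation, some point of $Y(k(C))$ lies in all these sets. Its fiber is the required $\Spec E$.
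\end{proof}

\begin{prop}\label{prop:glue}
Let $\Gc$ be a smooth affine group scheme over $C$ with connected fibers. Let $D\subset\Out(G)$ be a finite subgroup, and let $P\subset\Iso(\Gc_{k(C)},G_{k(C)})$ be a torsor under $G^+=G_\ad\rtimes D$. If every $\Gc_{\Oc_x}$ is realized by a frame which is a point of $P$, then $\Gc$ arises from a covering.
\end{prop}

\begin{proof}
Choose a finite set $Z\subset C$ outside of which $\Gc$ is reductive and $P$ extends to a $G^+$-torsor of isomorphisms from $\Gc$ to $G$. Apply Lemma \ref{lem:approx} to the Galois algebras of the given orders at the points of $Z$. After induction, we have for each $x\in Z$ a $\Gamma$-order $A_x\subset E\otimes\Kc_x$ and a frame $\varphi_x$ over it which realizes $\Gc_{\Oc_x}$.

At the finitely many other points $x$ where $E$ ramifies, choose $A_x$ by Lemma \ref{lem:normal}, and let $\varphi_x$ be any point of $P(\Oc_x)$. Then $\Ic_{\varphi_x}=\Gc_{\Oc_x}$ by \eqref{eq:univ}. Let $U$ be the complement of all the points considered so far.

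There is a unique coherent sheaf of $\Oc_C$-subalgebras of $E$ which is \'etale over $U$, has generic fiber $E$, and has completion $A_x$ at each $x\notin U$. It defines a $\Gamma$-covering $\nu\colon X\to C$. Using \cite{BL}, glue the pullback of $P|_U$ to the trivial $G^+$-torsors on the schemes $\Spec A_x$ by means of the sections $\varphi_x$. We obtain a $G^+$-torsor $P_X$ on $X$. The action of $\Gamma$ extends to it because the $\varphi_x$ are frames. Let $\Hc$ be the associated form of $G$ over $X$. Then $\nu_*(\Hc)^\Gamma$ equals $\Gc$ over $U$ and $\Ic_{\varphi_x}$ over $\Oc_x$, compatibly over $\Kc_x$. Hence $\Gc\cong(\nu_*(\Hc)^\Gamma)^\circ$.

We conclude as in \cite[\S6]{DH}. The quotient $X'=P_X/G_\ad$ is a $D$-torsor over $X$, hence a $(\Gamma\times D)$-covering of $C$. The map $P_X\to X'$ is a $(\Gamma\times D,G_\ad)$-bundle, where $\Gamma\times D$ acts on $G$ through $D$. Its associated group scheme is the pullback of $\Hc$. By \'etale descent, it has the same invariant direct image on $C$ as $\Hc$. Finally, $\Gamma\times D$ permutes the connected components of $X'$ transitively. So we may replace $X'$ by one of them and the group by its stabilizer.
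\end{proof}

\subsection{Bruhat--Tits group schemes over curves}

\begin{theorem}\label{thm:main}
Let $\Gc$ be a Bruhat--Tits group scheme over $C$ whose generic fiber is a form of $G$. If all the models $\Gc_{\Oc_x}$ are admissible, then $\Gc$ arises from a covering. In particular, this holds for every $\Gc$ if $p=0$, and for every generically simple $\Gc$ if $p\ne2$.
\end{theorem}

\begin{proof}
If $G$ is semisimple, apply Theorem \ref{thm:local} and Proposition \ref{prop:glue} with $D=\Out(G)$.

Otherwise every $\Gc_{\Kc_x}$ is tame. Let $D\subset\Out(G)$ be generated by the class of $\omega$ and by the finite image of the Galois group of $k(C)$ defined by $\Gc_{k(C)}$. The class of $\omega$ is central, so $D$ is finite, and a torsor $P$ as in Proposition \ref{prop:glue} exists. At each $x$ the ring $B_\Kc$ is a field. After composing with a diagram automorphism, we may therefore assume that \eqref{eq:split} is a point of $P$. Then $\rho(\Theta)\subset D$. The frames of \S\ref{ss:zero} and \S\ref{ss:pos} are obtained from \eqref{eq:split} by composing with points of $G^+$. So they are points of $P$, and Proposition \ref{prop:glue} applies.
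\end{proof}

\begin{rmk}
Suppose that $p=0$, that $G$ is simple and simply connected, and that $\Gc$ is parahoric. In Proposition \ref{prop:glue} we can then use the frames of \cite[Theorem 4.1.2]{DH}. Their orders are regular and their groups $\Ic_\varphi$ have connected fibers. The resulting curve $\Ct$ is smooth and $\Gc\cong\pi_*(G_\Ec)^\Gamma$, which recovers \cite[Theorem 6.2.2]{DH}. Conversely, for such $k$ and $G$, smooth coverings only give parahoric group schemes by \cite[Corollary 4.1.6]{DH}. The singularities in Theorem \ref{thm:main} are therefore unavoidable.
\end{rmk}

\subsection{Arbitrary smooth models}
Let $\Delta\subset\Aut(G)$ be finite and let $E$ be a $\Delta$-Galois algebra over $\Kc$. The twist $\Res_{E/\Kc}(G_E)^\Delta$ has Lie algebra $(\g\otimes E)^\Delta$. Every $\Delta$-equivariant multilinear map $\mu\colon\g^j\to\g$ defines an operation with $j$ arguments on this space. We allow $j=0$, in which case $\mu$ is an element of $\g^\Delta$.

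\begin{theorem}\label{thm:criterion}
Let $p=0$ and let $G\neq1$ be semisimple. Let $\Gc$ be a smooth affine group scheme over $C$ with connected fibers, whose generic fiber is a form of $G$. Then $\Gc$ arises from a covering if and only if, for every $x\in C$, there are $\Delta$, $E$ and an isomorphism $\Gc_{\Kc_x}\cong\Res_{E/\Kc_x}(G_E)^\Delta$ for which the lattice $\Lf=\Lie\Gc_{\Oc_x}$ is stable under all the operations $\mu$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:glue}, $\Gc$ arises from a covering if and only if every $\Gc_{\Oc_x}$ is realized by a frame. So we may work over $\Oc$.

Suppose that $\Gc$ is realized over a $\Gamma$-order $A$, which we may take to be local. The action on $G_A$ is given by a cocycle with values in $\Aut(G)(A)$. Its reduction is a homomorphism $\rho\colon\Gamma\to\Aut(G)(k)$. The kernel of reduction has a complete filtration whose quotients are $k$-vector spaces, and these have no first cohomology since $p=0$. So the cocycle is cohomologous to $\rho$, and we may assume that $\gamma$ acts by $\rho(\gamma)\otimes\gamma$. Take $\Delta=\rho(\Gamma)$ and $E=A_\Kc^{\ker\rho}$. Then $\Lf=(\g\otimes A)^\Gamma$ is stable under all $\mu$.

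Conversely, let $A\subset E$ be the $\Oc$-subalgebra generated by the elements $\langle\lambda,X\rangle$, with $\lambda\in\g^*$ and $X\in\Lf$. It is finitely generated and $\Delta$-stable, and there is an equivariant surjection
\[\textstyle\bigoplus_{j\ge0}(\g^*)^{\otimes j}\otimes_k\Lf^{\otimes_\Oc j}\longrightarrow A .\]
Tensor with $\g$ and take invariants, which is an exact operation. We see that $(\g\otimes A)^\Delta$ is spanned by the elements $\mu(X_1,\dots,X_j)$ with $X_i\in\Lf$. Hence $(\g\otimes A)^\Delta=\Lf$.

In particular, the subring $A^\Delta$ of $\Kc$ preserves $\Lf$, so $A^\Delta=\Oc$. Thus $A$ is integral, hence finite, over $\Oc$. Suppose that two geometric points $\iota$ and $\iota\circ\delta$ of $E$ agree on $A$. Then $\delta\in\Delta$ fixes $\iota(\Lf)$, which spans $\g\otimes\overline\Kc$, and so $\delta=1$. Therefore $A_\Kc=E$, and $A$ is a $\Delta$-order. The group scheme $\Ic=\Res_{A/\Oc}(G_A)^\Delta$ is smooth by \cite[Proposition 3.4]{Ed}, and its Lie algebra is $\Lf$.

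Let $\mathcal Z$ be the closure of the generic diagonal in $\Gc\times\Ic$. It is a flat group scheme, hence smooth by Cartier's theorem. Its Lie algebra is saturated in $\Lf\oplus\Lf$, so it is the diagonal. Both projections from $\mathcal Z$ are therefore \'etale, and they are open immersions as in the proof of Lemma \ref{lem:test}. Since $\Gc$ has connected fibers, we obtain $\Gc\cong\mathcal Z\cong\Ic^\circ$.
\end{proof}

\begin{cor}\label{cor:rankone}
If $p=0$, every smooth affine group scheme over $C$ with connected fibers and with semisimple generic fiber of absolute rank one arises from a covering.
\end{cor}

\begin{proof}
Fix $x$. The lattice $\Lf$ has a basis $X_1,X_2,X_3$ which is orthogonal for the Killing form $\kappa$, with $\kappa(X_i,X_i)=z^{a_i}$. The vectors $\epsilon_i=z^{-a_i/2}X_i$ are orthonormal. Hence $[\epsilon_1,\epsilon_2]=c\,\epsilon_3$, and cyclically, with $c^2=-1/2$. So they span over $k$ a copy of $\g$. Since $\Lf$ is closed under brackets, the numbers $(a_i+a_j-a_l)/2$ are nonnegative integers for $\{i,j,l\}=\{1,2,3\}$. Define
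\[A=\Oc\oplus\Oc y_1\oplus\Oc y_2\oplus\Oc y_3,\qquad y_i^2=z^{a_i},\qquad y_iy_j=z^{(a_i+a_j-a_l)/2}y_l .\]
Let the Klein four-group $\Delta$ act by even sign changes on the $\epsilon_i$ and on the $y_i$. Then $A$ is a $\Delta$-order, and $X_i\mapsto\epsilon_i\otimes y_i$ is an isomorphism of Lie algebras $\Lf\cong(\g\otimes A)^\Delta$. Since $\Aut(G)=\Aut(\g)$, the condition of Theorem \ref{thm:criterion} holds.
\end{proof}

\appendix
\section{Limits of the construction}\label{appendix}

We give three local examples which delimit Theorem \ref{thm:main}. Each of them occurs on every curve $C$. For the split examples, dilate $G\times C$ at a point. For the unitary example, take a parahoric model of the quasi-split unitary group of a separable quadratic extension of $k(C)$ which is ramified at that point.

Throughout, we suppose that $\Gc$ is realized by a frame $\varphi$ over a $\Gamma$-order $A$. We take $A$ to be local, so that it is strictly henselian with residue field $k$.

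\subsection{The center}

\begin{eg}
Let $G=\mathrm{SL}_2$ and $f\equiv1$. Then $\Gc=\Gc_f$ is the principal congruence model, and $\Gc_k$ is a vector group. The center $\mu_{2,A}$ of $G_A$ is $\Gamma$-stable and has no nontrivial automorphisms. Hence $\mu_{2,\Oc}$ is a subgroup of $\Ic_\varphi$.

If $p\neq2$, the element $-1$ lies in $\Ic_\varphi(\Oc)$ but not in $\Gc(\Oc)$. So the symbol $\circ$ cannot be omitted in Theorem \ref{thm:main}. If $p=2$, we get $\mu_2\subset(\Ic_\varphi)_k^\circ=\Gc_k$, which is absurd. So in characteristic two this model is not realized by any frame.
\end{eg}

\subsection{Tori}\label{ss:tori}
Let $\mathcal S\subset\Gc$ be a split torus whose centralizer in the generic fiber is a maximal torus $\Tb$. The centralizer of the equivariant homomorphism $\mathcal S_A\to G_A$ is a reductive subgroup scheme which is generically a maximal torus. It is therefore a $\Gamma$-stable maximal torus $T'$ of $G_A$, and it is split. The group $\Gamma$ acts on the root datum of $(G_A,T')$ and fixes the cocharacters of $\mathcal S$. If this action is trivial, then $\Ic_\varphi^\circ$ contains a split $\Oc$-torus with generic fiber $\Tb$.

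\begin{eg}
Let $p=2$, and let $\Gc$ be any parahoric model of the quasi-split group $\mathrm{SU}_4$ of a separable quadratic extension of $\Kc$. Let $\mathcal S\subset\Gc$ extend $\Sb$. The group $\Gamma$ fixes a regular cocharacter, so it acts on $X_*(T')$ through the symmetries of the diagram $A_3$. It acts nontrivially because $\Tb$ is not split. Thus $\Ho^1(\Gamma,k)=\Hom(\Gamma,k)\ne0$.

As a $\Gamma$-module, $k$ is a direct summand of $A$. The middle simple coroot makes $A$ a direct summand of $\Lie T'=X_*(T')\otimes A$, which in turn is a direct summand of $\h_\varphi$. Hence $\Ho^1(\Gamma,\h_\varphi)\ne0$. By \eqref{eq:bock}, the Lie algebra of $(\Ic_\varphi)_k$ has dimension greater than $\dim G$. This contradicts the smoothness of $\Gc$. So Theorem \ref{thm:main} fails in characteristic two for a parahoric group scheme with simple, simply connected generic fiber.
\end{eg}

\begin{eg}\label{eg:rank}
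Let $p$ be arbitrary and let $G$ be semisimple of rank at least two. Choose a primitive cocharacter $\lambda$ of $T$ which is fixed by no nontrivial automorphism of the root datum. In particular, $\lambda$ is regular. Let $\Gc$ be the dilatation of $G_\Oc$ along $\lambda(\Gm)\subset G$. It is smooth and affine with connected fibers, and $\Gc_k$ is an extension of $\Gm$ by a vector group. The cocharacter $\lambda$ lifts to a split torus $\mathcal S\subset\Gc$.

If $\Gc$ were realized by a frame, then $\Gamma$ would fix $\lambda$ and so act trivially on the root datum. By \S\ref{ss:tori}, the group $\Gc_k$ would contain a torus of dimension at least two, which is false. Hence Corollary \ref{cor:rankone} does not extend to any semisimple group of higher rank.
\end{eg}

\end{document}
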